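\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Theorem 1}
\newtheorem*{mainB}{Theorem 2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\title[Degrees of algebraic minimal surfaces]{The degrees of real algebraic minimal surfaces in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 14H50, 14P05}
\keywords{Algebraic minimal surface, null curve, Weierstrass representation, Enneper's surface, Meeks' M\"obius strip}

\begin{document}

\begin{abstract}
We determine all degrees of real algebraic minimal surfaces in $\mathbb{R}^3$, a question that goes back to Lie. Every positive integer occurs except $2,3,\dots,8$, $10$, $13$, $17$, $18$, $19$, $21$ and $27$. Up to similarity, the only surface of degree $9$ is Enneper's surface, and the only one of degree $11$ is Meeks' M\"obius strip.
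\end{abstract}

\maketitle

\section{Introduction}
Many of the first known minimal surfaces satisfy a polynomial equation. Enneper's surface has degree $9$, Richmond's surface has degree $12$, and Henneberg's surface has degree $15$. Weierstrass showed that the algebraic minimal surfaces are exactly the real parts of algebraic null curves in $\C^3$, so they exist in abundance (see \cite{D,N}).

Throughout, a \emph{real algebraic minimal surface} is an irreducible algebraic surface $S\subset\C^3$ that contains a piece of a smooth minimal surface of $\R^3$. Its \emph{degree}, classically called its order, is the degree of its defining polynomial. Self-intersections and branch points are allowed; the plane is the only example without singularities \cite{BC}.

Lie \cite{L} studied these surfaces as surfaces of translation. He distinguished simple from double surfaces, related the degree to the behavior of the null curve at infinity, and took up the problem of finding the real minimal surfaces of a given order. Degrees of particular examples have since been computed by elimination; see \cite{G}, for instance. To our knowledge, the set of integers that occur as degrees has not been determined. The difficulty is that the degree of $S$ is not a function of the degree of the null curve. It drops whenever two ends have opposite normals, by an amount that depends on how closely the two ends match.

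Our main result gives the full list.

\begin{mainA}[Theorems \ref{gaps} and \ref{exist}]
A positive integer $n$ is the degree of a real algebraic minimal surface if and only if $n$ does not belong to
\[
\mathcal{G}:=\{2,3,4,5,6,7,8,10,13,17,18,19,21,27\}.
\]
\end{mainA}

To prove it, we write the degree as a sum of local terms, one for each pair of ends. For $n\leq27$ this leaves finitely many configurations of ends. Pl\"ucker's formula for the null curve, viewed in the three-dimensional quadric, reduces the critical configurations to genus zero, where the residue conditions rule them out. For existence, we construct three families of rational null curves which together realize all but finitely many degrees, and we give explicit Weierstrass data for the others.

The same analysis identifies the two simplest nonplanar surfaces. The second is the complete nonorientable minimal surface found by Meeks \cite{M}.

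\begin{mainB}[Theorem \ref{unique}]
Up to similarity, Enneper's surface is the only real algebraic minimal surface of degree $9$, and Meeks' M\"obius strip is the only one of degree $11$.
\end{mainB}

The lowest degrees were already discussed by Lie and his successors \cite{L,D,N}, and we claim no novelty for individual statements in that range, such as the minimality of $9$. Our contribution is the complete list. Lemma \ref{classical} is classical, and Proposition \ref{formula} is a version of Lie's count. Lemma \ref{quadric} uses the Pl\"ucker formula as in Bryant's notes \cite{B2}, where rational curves are treated, and Lemma \ref{four} is the known description of null curves with four simple poles \cite{B1}. We prove all of these in the form we need.

Section \ref{sec2} sets up the Weierstrass representation and the degree formula, and Section \ref{sec3} treats null curves of low degree. In Section \ref{sec4} we exclude the degrees in $\mathcal G$ and prove Theorem 2. Section \ref{sec5} contains the constructions.

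\section{Weierstrass Representation and the Degree Formula}\label{sec2}

\subsection{Algebraic null curves}
For $F=(F_1,F_2,F_3)$ put
\[
U=F_1-iF_2,\qquad V=-F_1-iF_2,\qquad W=F_3,
\]
so that $F\cdot F=W^2-UV$. A holomorphic curve $F$ is \emph{null} if $dU\,dV=dW^2$. Its Gauss map $g$ is then given by
\begin{equation}\label{wr}
dU=g^{-1}dW,\qquad dV=g\,dW,
\end{equation}
and $g$ is the stereographic projection of the normal of the minimal surface $2\operatorname{Re}F$. Rotations of $\R^3$ act on $g$ by rotations of the Riemann sphere.

An \emph{algebraic null curve} is a meromorphic null curve $F$ on a compact connected Riemann surface $C$, with nonconstant $g$, which is birational onto its image $\Gamma$. Let $\overline C$ be the conjugate Riemann surface, and define a meromorphic map on $C\times\overline C$ by
\[
\Phi(p,q)=F(p)+\overline{F(q)}.
\]
Its $(U,V,W)$-coordinates are
\begin{equation}\label{phi}
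U(p)-\overline{V(q)},\qquad V(p)-\overline{U(q)},\qquad W(p)+\overline{W(q)}.
\end{equation}
The Zariski closure $S_F$ of the image of $\Phi$ is a nonplanar real algebraic minimal surface. Let $\delta$ be the degree of $\Phi$ as a map onto $S_F$.

\begin{lemma}\label{classical}
Every nonplanar real algebraic minimal surface is of the form $S_F$. Moreover, $\delta=2$ if $\overline\Gamma$ is a translate of $\Gamma$, and $\delta=1$ otherwise.
\end{lemma}

\begin{proof}
Let $S=\{P=0\}$, with $P$ irreducible, contain $2\operatorname{Re}F$ for a null curve $F$ on a disc. Then $P(F(z)+\overline{F(w)})=0$ for all $z,w$. Fix $w$ and put $v=\overline{F'(w)}$. The curve $F+\overline{F(w)}$ lies in $\{P=\partial_vP=0\}$. This set is an algebraic curve unless $S$ is invariant under translations along $v$. Since $S$ is not a plane, such invariance holds for at most one direction, while the direction of $v$ varies with $w$. Hence $F$ parametrizes part of an algebraic curve, and we pass to its normalization.

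If $\delta>1$, then near a general point there is a local biholomorphism $T\neq\mathrm{id}$ of $C\times\overline C$ with $\Phi\circ T=\Phi$. The two coordinate directions are mapped by $\Phi$ to the only two null directions tangent to $S_F$, so $T$ preserves or exchanges them. In the first case $T$ comes from a nonzero translation preserving $\Gamma$, which is impossible because $\Gamma$ is not a line. In the second case $T$ comes from a translation taking $\overline\Gamma$ to $\Gamma$. There is at most one such translation, and conversely it produces such a $T$.
\end{proof}

We call $F$ \emph{simple} if $\delta=1$ and \emph{double} if $\delta=2$. If $\Gamma=\overline\Gamma+c$, then $c+\overline c=0$, and replacing $F$ by $F-c/2$ does not change $\Phi$. Thus a double curve carries an antiholomorphic involution $I$ with
\begin{equation}\label{inv}
F\circ I=\overline F,\qquad g\circ I=-1/\overline g.
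\end{equation}
In particular, $I$ has no fixed points. Conversely, by \eqref{wr}, a curve is double if $g\circ I=-1/\overline g$ and $W\circ I=\overline W$ for some antiholomorphic involution $I$.

\subsection{Ends}
The poles of $F$ are called \emph{ends}. The \emph{type} of an end $p$ is the pair $(\mu_p,e_p)$, where $\mu_p$ is the pole order of $F$ and $e_p$ is the local degree of $g$ at $p$. We call $\mu_p$ the \emph{multiplicity} and $g(p)$ the \emph{normal} of the end. Two ends $p,q$ are \emph{opposite} if $g(q)=-1/\overline{g(p)}$. Put
\[
m=\sum_p\mu_p,\qquad a_p=(\mu_p-e_p)_+,
\]
where $t_+=\max(t,0)$.

After a rotation, $g(p)=0$. By \eqref{wr}, the functions $U,W,V$ then have poles of orders $\mu_p$, $a_p$, $(\mu_p-2e_p)_+$ at $p$. Since $dW$ and $dV$ have no simple poles,
\begin{equation}\label{nores}
\mu_p\neq e_p,\qquad \mu_p\neq 2e_p.
\end{equation}
So $e_p\geq2$ if $\mu_p=1$, and $e_p\geq3$ if $\mu_p=2$. We call $p$ \emph{steep} if $a_p>0$; this requires $\mu_p\geq3$. If the normals of all ends lie on one axis, then some end is steep, because the coordinate of $F$ along that axis is nonconstant.

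Let $\gamma$ be the genus of $C$, $N$ the number of ends, $d$ the degree of $g$, and $\beta$ the number of zeros of $dF$, counted with multiplicity. Counting the zeros and poles of $dU$ after a general rotation gives
\begin{equation}\label{count}
2d+\beta=m+N+2\gamma-2.
\end{equation}

\subsection{The degree formula}
Let $p,q$ be ends, possibly equal, with multiplicities $\mu,\nu$, and let $v_p,v_q$ be the leading coefficients of $F$ there. The vectors $v_p$ and $\overline{v_q}$ are proportional exactly when $p$ and $q$ are opposite.

Choose $c\in\C$ and a linear form $\ell$ that is nonzero on $v_p$ and $\overline{v_q}$. There are local coordinates $z$ on $C$ and $w$ on $\overline C$ with $\ell(F)=z^{-\mu}$ and $c-\ell(\overline F)=w^{-\nu}$. Near $(p,q)$, the closure of the curve $\{\ell\circ\Phi=c\}$ is then
\begin{equation}\label{branches}
z^\mu=w^\nu.
\end{equation}
The vanishing orders of $z$ on its branches add up to $\nu$, and those of $w$ add up to $\mu$. Define $\Pi(p,q)$ to be the sum over these branches of the pole order of the vector $\Phi$, taken to be zero where $\Phi$ is bounded.

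\begin{prop}\label{formula}
The number $\Pi(p,q)$ does not depend on $\ell$ and $c$, and is symmetric in $p,q$. It equals $\mu_p\mu_q$ if $p$ and $q$ are not opposite. Moreover,
\[
\delta\deg S_F=\sum_{p,q}\Pi(p,q),
\]
where the sum runs over all ordered pairs of ends.
\end{prop}

\begin{proof}
Along \eqref{branches} we have
\[
\Phi=z^{-\mu}\left(\frac{v_p}{\ell(v_p)}-\frac{\overline{v_q}}{\ell(\overline{v_q})}+o(1)\right),
\]
so $\Pi(p,q)=\mu\nu$ if the ends are not opposite.

Suppose that they are opposite, and let $(\ell_1,c_1)$ be a second choice. As $z\to0$ in a sector, each of the $\nu$ solutions $w(z)$ of $\ell\circ\Phi=c$ corresponds to one solution $w_1(z)$ of $\ell_1\circ\Phi=c_1$ with $w_1/w\to1$. The tangent lines of $\overline\Gamma$ at the end $q$ converge in direction to $v_p$. Hence
\[
\Phi(z,w_1)-\Phi(z,w)=t\,(v_p+o(1))
\]
for a scalar $t=t(z)$. Applying $\ell_1$ gives $t=O(1+|\Phi(z,w)|)$. By symmetry, $1+|\Phi(z,w)|$ and $1+|\Phi(z,w_1)|$ are comparable, so both choices give the same $\Pi(p,q)$. The symmetry of $\Pi$ now follows from $\Phi(q,p)=\overline{\Phi(p,q)}$.

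Finally, take a general line $\{\ell=c,\ \ell'=c'\}$. It meets $S_F$ transversally in $\deg S_F$ points, each with $\delta$ preimages at which $\Phi$ is an immersion. So $\delta\deg S_F$ is the number of zeros of $\ell'\circ\Phi-c'$ on the normalization of the closure of $\{\ell\circ\Phi=c\}$. This is also its number of poles. All poles lie over pairs of ends, and their total order over $(p,q)$ is $\Pi(p,q)$ because $\ell'$ is general.
\end{proof}

\begin{lemma}\label{local}
Let $p,q$ be opposite ends with multiplicities $\mu,\nu$, and put $a=a_p$, $b=a_q$.
\begin{itemize}
\item[(1)] $\Pi(p,q)\leq\max(a\nu,b\mu)$, and equality holds unless $a\nu=b\mu>0$.
\item[(2)] If $a\nu=b\mu>0$, then $\mu=\nu$ or $\mu+\nu\geq9$. If $\mu=\nu$, then in addition $\Pi(p,q)\geq\mu-1$.
\item[(3)] If $F$ is double, then $\Pi(p,Ip)$ is even. It equals $a\mu$ if there is no $\zeta$ with $\zeta^\mu=\zeta^a=-1$.
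\end{itemize}
\end{lemma}

\begin{proof}
Rotate so that $g(p)=0$ and $g(q)=\infty$, and let $\ell$ be the $U$-coordinate and $c=0$. Along \eqref{branches}, the two terms of the $W$-coordinate in \eqref{phi} have total pole orders $a\nu$ and $b\mu$. The terms of the $V$-coordinate have no larger pole orders. Cancellation of leading terms requires $a\nu=b\mu>0$, which proves (1).

In that case $\mu,\nu\geq3$, and $\mu,\nu$ are not coprime because $0<a<\mu$. If they are distinct, it follows that $\mu+\nu\geq9$. If $\mu=\nu$, the branches are $w=\zeta z$ with $\zeta^\mu=1$. Cancellation prescribes $\zeta^a$, so it occurs on at most $\gcd(a,\mu)\leq\mu/2$ branches. Thus $\Pi(p,q)\geq a(\mu-\gcd(a,\mu))\geq\mu-1$.

For (3), choose $z$ with $U=z^{-\mu}$. By \eqref{inv}, the restrictions of $\Phi$ to the branches are $F(z)+F(\zeta z)$ with $\zeta^\mu=-1$. This gives the second assertion. The branches $\zeta$ and $\zeta^{-1}$ have the same pole order, and for $\zeta=-1$ we get an even function of $z$. Hence the total order is even.
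\end{proof}

We record the resulting formulas for $n=\deg S_F$. If $F$ is simple, then
\begin{equation}\label{simple}
n=m^2-2\Lambda,\qquad \Lambda:=\sum_{\{p,q\}\text{ opposite}}\bigl(\mu_p\mu_q-\Pi(p,q)\bigr)\geq0,
\end{equation}
where the pairs are unordered. If $F$ is double, put $M=m/2$. Choose one end from each pair $\{p,Ip\}$ in such a way that no two chosen ends are opposite, and let $E$ be the set of chosen ends. Since $\Pi(Ip,Iq)=\Pi(p,q)$,
\begin{equation}\label{double}
n=M^2+\sum_{p,q\in E}\Pi(p,Iq).
\end{equation}
Here $\Pi(p,Iq)=\mu_p\mu_q$ unless $p$ and $q$ have the same normal. The summand is symmetric in $p,q$, so Lemma \ref{local}(3) gives $n\equiv M\pmod 2$.

\section{Null Curves of Low Degree}\label{sec3}

\subsection{The curve in the quadric}
The map $\widehat F=[1:F:F\cdot F]$ sends $C$ into a smooth quadric in $\PP^4$. The null condition says that the tangent lines of $\widehat F$ lie on this quadric. Let $\widehat m$ be the degree of $\widehat F$.

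\begin{lemma}\label{quadric}
We have $\widehat m=m+\sum_p(\mu_p-2e_p)_+$. Moreover, $\widehat m\geq4$ and $\widehat m\neq5$, and $\gamma=0$ whenever $\widehat m\leq6$.
\end{lemma}

\begin{proof}
Consider an end of type $(\mu,e)$ with normal $0$. If $\mu<2e$, then $W^2-UV$ has a pole of order at most $\mu$. If $\mu>2e$, its pole order is exactly $2(\mu-e)$, since $(\mu-e)^2\neq\mu(\mu-2e)$. This gives the formula for $\widehat m$.

The orthogonal group of the quadric acts transitively on it and preserves null curves. So, to study $\widehat F$ at any given point, we may assume that $F$ and $g$ vanish there, say to orders $s$ and $t$. Then $1,U,W,V,W^2-UV$ vanish to orders
\[
0,\quad s,\quad s+t,\quad s+2t,\quad 2s+2t,
\]
the last because $(s+t)^2\neq s(s+2t)$. Hence $\widehat F$ spans $\PP^4$, and $2(s+t)\leq\widehat m$ at every point. Pl\"ucker's formula says that the total inflection of a nondegenerate curve in $\PP^4$ is $5\widehat m+20(\gamma-1)$. Here it reads
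\[
\sum_{p\in C}(s_p+t_p-2)=\widehat m+4\gamma-4.
\]
If $\widehat m\leq5$, the left side is zero, so $\widehat m=4$ and $\gamma=0$.

Suppose that $\widehat m=6$ and $\gamma\geq1$. Let $L=\widehat F^*\mathcal O(1)$, and let $\mathcal V\subset H^0(L)$ be the five-dimensional space defining $\widehat F$. There are $4\gamma+2$ points with $s+t=3$, and at each such point $p$ we have $L\cong\mathcal O(6p)$. No section of $L$ vanishes to order exactly $5$ at $p$, because $C$ has no function of degree one. Hence $(s,t)=(2,1)$, and every section in $\mathcal V$ that vanishes at $p$ does so to order at least two. For two such points $p,p'$ we get $h^0(L(-2p-2p'))\geq3$. This is impossible for a line bundle of degree two on a curve of positive genus.
\end{proof}

\subsection{Double curves without steep ends}

\begin{lemma}\label{four}
Let $U$ be a rational function with exactly four poles, all simple, one of which is $\infty$. Suppose that all zeros of $dU$ have even order. Then there is an affine coordinate $u$ in which the finite poles are the cube roots of unity, and in any such coordinate
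\[
dU=c\left(\frac{u^3+\lambda u+2}{u^3-1}\right)^2du
\]
for some constants $c\neq0$ and $\lambda$.
\end{lemma}

\begin{proof}
After a translation, $dU=c\,(Q/P)^2du$ with $P=u^3+p_1u+p_0$ and $Q=u^3+q_2u^2+q_1u+q_0$ coprime. The residues vanish exactly when $P$ divides $2Q'P'-QP''$. The remainder of this division is
\[
-6p_1u^2-(12p_0+2p_1q_2+6q_0)u+2p_1q_1-6p_0q_2.
\]
So $p_1=0$, and then $p_0\neq0$ since the poles are distinct. It follows that $q_2=0$ and $q_0=-2p_0$. Finally, scale $u$ so that $p_0=-1$.
\end{proof}

If a double curve has genus zero, we may take $I(z)=-1/\overline z$. By \eqref{inv}, the map $g$ commutes with the antipodal map of the sphere, so $d$ is odd by Borsuk's theorem.

\begin{lemma}\label{nosteep}
Let $F$ be double, with $M\leq3$ and no steep end. Then $E$ consists of three ends of multiplicity one with distinct normals, and $n=15$.
\end{lemma}

\begin{proof}
Here $\widehat m=2M$. By Lemma \ref{quadric}, $M\in\{2,3\}$ and $\gamma=0$. We have $|E|\geq2$, since otherwise all normals lie on one axis. Recall that $d$ is odd and that $\sum_p(e_p-1)\leq2d-2$.

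Suppose that the multiplicities in $E$ are $(2,1)$. Then \eqref{count} gives $d\leq3$, whereas $\sum_p(e_p-1)\geq6$. This is a contradiction.

Suppose that they are $(1,1)$. Since $d\geq2$, \eqref{count} gives $d=3$ and $\beta=0$. As $dU\,dV=dW^2$ and $dF$ has no zeros, all zeros of $dU$ have even order. We may place the ends at $0,\infty,p,Ip$, and after a general rotation of $\R^3$ they are all poles of $U$. But $0,p,Ip$ are collinear, which contradicts Lemma \ref{four}.

Hence the multiplicities are $(1,1,1)$. Suppose that two ends $p,q\in E$ have the same normal, which we take to be $0$. Then $d\geq4$, so $d=5$ and $\beta=0$ by \eqref{count}. Place the third pair of ends at $0,\infty$. Their normals are not vertical, since there is no steep end. Thus $U$ has simple poles exactly at $0,\infty,p,q$, its differential vanishes at $Ip$ and $Iq$, and Lemma \ref{four} applies.

In particular $|p|=|q|$. Choose $u$ so that $0,p,q$ correspond to $1,\omega,\overline\omega$, where $\omega$ is a primitive cube root of unity. Then $Ip$ and $Iq$ correspond to $u_1$ and $\overline{u_1}$, where
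\[
u_1=1+|p|^{-2}(1-\omega).
\]
These are two distinct roots of $u^3+\lambda u+2$. The third root is $-2\operatorname{Re}u_1$, so $|u_1|^2\operatorname{Re}u_1=1$. This is impossible because $\operatorname{Re}u_1>1$.

Therefore the three normals are distinct, and \eqref{double} gives $n=9+6=15$.
\end{proof}

\section{Nonexistence and Uniqueness}\label{sec4}
This section gives the necessity in Theorem 1, and then Theorem 2.

\begin{thm}\label{gaps}
No real algebraic minimal surface has its degree in $\mathcal G$.
\end{thm}

We treat simple and double curves separately.

\subsection{Simple curves}

\begin{lemma}\label{simplelist}
Let $F$ be simple. Then $m\geq3$, and the following hold.
\begin{itemize}
\item[(1)] If $m=3$, then $F$ has a single end, of type $(3,1)$, and $n=9$.
\item[(2)] If $m=4$, then $n\in\{12,14,16\}$.
\item[(3)] If $m=5$, then $n\in\{23,25\}$.
\item[(4)] If $m=6$, then $n$ is even and $n\geq22$.
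\item[(5)] If $m\geq7$, then $n\geq29$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m\leq3$ or $m=5$, Lemma \ref{quadric} provides an end $p$ with $\mu_p>2e_p$. This proves $m\geq3$ and (1).

For (3) we show that $\Lambda\leq1$. This is clear if $\mu_p=5$. If $p$ has type $(4,1)$, there is one other end, and Lemma \ref{local}(1) gives $\Lambda\leq4-3=1$.

Otherwise $p$ has type $(3,1)$, so $\widehat m=6$ and $\gamma=0$. A second end of multiplicity two would give $d\geq3$, whereas \eqref{count} would give $d\leq2$. So there are two more ends $q_1,q_2$, both of multiplicity one, and $d\leq3$. Their normals are distinct, since $e_{q_j}\geq2$. Each opposite pair among $p,q_1,q_2$ contributes $1$ to $\Lambda$. If $\Lambda\geq2$, we may therefore assume $g(p)=g(q_1)=0$ and $g(q_2)=\infty$. Then $V$ has degree two, with simple poles at $p$ and $q_2$. But its local degree at $q_1$ is $2e_{q_1}-1\geq3$, a contradiction.

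For the remaining cases, group the ends by the axis of their normal. Let $A_j$ and $B_j$ be the total multiplicities of the ends with the two normals on the $j$th axis. Then $\Lambda\leq\sum_jA_jB_j\leq m^2/4$. So $n\geq32$ if $m\geq8$.

Let $m=4,6,7$. If there are at least two axes, then $\sum_jA_jB_j$ is at most $2,6,9$, respectively. If there is only one axis, take a steep end $p$. By Lemma \ref{local}, either $\Pi(p,q)\geq\mu_q$ for every end $q$ opposite to $p$, or $\Pi(p,q)\geq2$ for one of them. Hence
\[
\Lambda\leq A_1B_1-\min(A_1,B_1,2),
\]
which is at most $2,7,10$, respectively. Now (2), (4) and (5) follow from \eqref{simple}.
\end{proof}

\subsection{Double curves}

\begin{lemma}\label{doublelist}
Let $F$ be double. Then $M\geq3$, and the following hold.
\begin{itemize}
\item[(1)] If $M=3$, then $n\in\{11,15\}$, and $n=11$ exactly when $E$ consists of one end of type $(3,2)$.
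\item[(2)] If $M=4$, then $n$ is even and $n\geq20$.
\item[(3)] If $M\geq5$, then $n\geq29$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M\leq3$. By Lemma \ref{nosteep}, we may assume that there is a steep end. Then $E=\{p\}$, with $p$ of type $(3,1)$ or $(3,2)$. Lemma \ref{local} gives $\Pi(p,Ip)=6$ in the first case and $\Pi(p,Ip)=2$ in the second, so $n=15$ or $11$.

If $M\geq6$, then $n\geq36$ by \eqref{double}. Let $M=4$ or $5$. If $E$ has at least two different normals, then $n\geq M^2+2(M-1)$. Otherwise $E$ contains a steep end $p$. The other ends in $E$ have multiplicity at most two and are not steep, so Lemma \ref{local} gives
\[
n\geq M^2+(\mu_p-1)+2(M-\mu_p)\geq M^2+M-1.
\]
Since $n\equiv M\pmod2$, this proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
By Lemmas \ref{classical}, \ref{simplelist} and \ref{doublelist}, the degree of a nonplanar surface is $9$, $11$, $12$, $14$, $15$, $16$, $23$ or $25$, or an even number at least $20$, or a number at least $29$. None of these lies in $\mathcal G$.
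\end{proof}

\subsection{The degrees $9$ and $11$}

\begin{thm}\label{unique}
Up to similarity, there is exactly one real algebraic minimal surface of degree $9$ and exactly one of degree $11$. They are given on $\PP^1$ by
\[
g=z,\quad W=z^2\qquad\text{and}\qquad g=z^2\,\frac{z-1}{z+1},\quad W=i\left(z+\frac1z\right),
\]
which are the data of Enneper's surface and of Meeks' M\"obius strip.
\end{thm}

\begin{proof}
If $n=9$, then $F$ has a single end, of type $(3,1)$. Lemma \ref{quadric} gives $\gamma=0$, and \eqref{count} gives $d=1$ and $\beta=0$. Rotate so that the normal of the end is $\infty$, and use $z=g$ as a coordinate. Then $dU$ is a constant multiple of $dz$, so $W=cz^2$ up to an additive constant. A rotation about the vertical axis and a dilation make $c=1$.

If $n=11$, then $F$ is double with two ends of type $(3,2)$. Again $\gamma=0$. Since $d\geq2$ is odd, \eqref{count} gives $d=3$ and $\beta=0$. Take $I(z)=-1/\overline z$, with the ends at $0,\infty$ and $g(0)=0$. The function $W$ has simple poles at the ends and satisfies $W\circ I=\overline W$. So, after a rotation of $z$ and a similarity, $W=i(z+1/z)$. Away from the ends, the zeros and poles of $g$ are the zeros $\pm1$ of $dW$. Hence
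\[
g=cz^2\left(\frac{z-1}{z+1}\right)^{\pm1},
\]
with $|c|=1$ by \eqref{inv}. A rotation makes $c=1$, and replacing $F(z)$ by $-F(-z)$ changes the sign of the exponent.

Conversely, the displayed data give exact forms in \eqref{wr}, and null curves with these ends, the second being double. So the degrees are $9$ and $11$.
\end{proof}

\section{Construction of the Surfaces}\label{sec5}
It remains to prove the sufficiency in Theorem 1.

\begin{thm}\label{exist}
Every positive integer outside $\mathcal G$ is the degree of a real algebraic minimal surface.
\end{thm}

All our examples have $C=\PP^1$. We specify $g$ and $dW$ so that $dW$ and the two forms in \eqref{wr} have no residues. Two remarks will be used without further mention.

First, $F$ is birational if it has an end $p$ with $\gcd(\mu_p,e_p)=1$ such that no other end has both the same normal and the same ratio $\mu/e$. Indeed, if $F$ factors through a branched covering, then $p$ is unramified and is the only point in its fiber.

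Second, $F$ is simple if some end has no opposite end of the same type.

We say that a pair $(m,\Lambda)$ is \emph{realized} if there is a simple curve with these invariants. Its degree is then $m^2-2\Lambda$.

\subsection{Monomial Gauss maps}

\begin{lemma}[Family $\sA(\nu,e)$]\label{famA}
Let $\nu,e\geq1$ and $\mu=m-\nu>\nu$, with $\mu,\nu\notin\{e,2e\}$. Assume that $m>2e$, or that $m=2e$ and $\gcd(\nu,e)=1$. Then $(m,\nu e)$ is realized.
\end{lemma}

\begin{proof}
Take $g=z^e$ and $W=\sum z^j$, summed over $e-\mu\leq j\leq\nu-e$ with $j\notin\{0,\pm e\}$. Both extreme exponents occur, and there are no residues. The ends $0$ and $\infty$ are opposite, of types $(\mu,e)$ and $(\nu,e)$.

If $F$ were not birational, then $g$ and $W$ would be functions of $z^k$ for some divisor $k>1$ of $e$. For $m=2e$ this contradicts $\gcd(\nu,e)=1$. For $m>2e$, the number $e-\mu+1$ is an exponent of $W$ or a multiple of $e$, so $k$ would divide two consecutive integers. Thus $F$ is birational. Since $\mu>\nu$ and $\mu>e$, Lemma \ref{local}(1) gives $\Pi(0,\infty)=(\mu-e)\nu$, and so $\Lambda=\nu e$.
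\end{proof}

\begin{lemma}[Family $\sB(\mu,e)$]\label{famB}
Let $\mu\geq3$, $1\leq e<\mu$ and $\gcd(\mu,e)=1$.
\begin{itemize}
\item[(1)] If $m=2\mu$ or $m\geq2\mu+3$, then $(m,\ e\mu+\mu-e)$ is realized.
\item[(2)] If $e$ is odd, there is a double curve with $n=\mu(2\mu-e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=\mu-e$, so that $a\neq e$, and $\lambda=m-2\mu$. If $\lambda=0$, let $W_0=0$. If $\lambda\geq3$, let
\[
W_0=(z-1)^{-\lambda}+c_2(z-1)^{-2}+c_1(z-1)^{-1}.
\]
The residues of $z^{\pm e}dW_0$ at $1$ vanish when $c_1+(\pm e-1)c_2$ take two prescribed values, and we choose $c_1,c_2$ accordingly. Each of these forms has at most one further pole, so both are exact. For a constant $c$ with $|c|=1$, take
\[
g=z^e,\qquad W=z^{-a}+cz^a+W_0.
\]
The ends $0$ and $\infty$ are opposite and have type $(\mu,e)$. If $\lambda\geq3$, there is a third end at $1$, of multiplicity $\lambda$, opposite to neither.

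Use the coordinate $z$ at $0$, and let $w$ be the conjugate of the coordinate $1/z$ at $\infty$. Then $U=\frac a\mu z^{-\mu}+O(z^{1-e})$ and $\overline V=\frac a\mu\overline c\,w^{-\mu}+O(w^{1-e})$. So the branches of $U=\overline V$ are
\[
w=\zeta z\bigl(1+O(z^{a+1})\bigr),\qquad \zeta^\mu=\overline c.
\]
On such a branch, the last two coordinates in \eqref{phi} are
\[
\frac a{a-e}(1-\zeta^{2e})z^{e-a}+O(1),\qquad (1+\zeta^e)z^{-a}+O(1).
\]
The branch therefore contributes $0$ to $\Pi(0,\infty)$ if $\zeta^e=-1$, and $a$ otherwise.

For (2), take $\lambda=0$ and $c=(-1)^a$. The curve is double, with $I(z)=-1/\overline z$. No branch has $\zeta^e=-1$, since that would give $(-1)^\mu=\zeta^{e\mu}=(-1)^a$. Thus $n=\mu^2+a\mu$.

For (1), take $c=\exp(-i\pi\mu/e)$. Exactly one branch has $\zeta^e=-1$, so $\mu^2-\Pi(0,\infty)=e\mu+a$. It remains to see that the curve is simple when $\lambda=0$. Otherwise $I(z)=-\rho/\overline z$ with $\rho>0$, and \eqref{inv} forces $\rho=1$, $e$ odd and $c=(-1)^a$. This contradicts $c^e=(-1)^\mu$.
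\end{proof}

\subsection{A family with three ends}

\begin{lemma}[Family $\sC(\nu,k,x)$]\label{famC}
Let $3\leq\nu<k$ and $1\leq x\leq\nu$. Assume that
\begin{itemize}
\item[(i)] $m\geq2k+1$, with strict inequality if $x=\nu$,
\item[(ii)] $m\neq2k+\nu-x$,
\item[(iii)] $(\nu-1)(m-\nu-x)>\nu(k-x)$.
\end{itemize}
Then $(m,\ \nu k-x)$ is realized.
\end{lemma}

\begin{proof}
We look for polynomials $R$ and $Q$ of degrees $r=m-2k-1$ and $s=k+2-\nu\geq3$, not vanishing at $0$ or $1$, such that the forms
\[
dU=\frac{z^{\nu-3}RQ^2}{(z-1)^{x+1}}\,dz,\qquad dW=\frac{RQ}{z^2}\,dz,\qquad dV=\frac{(z-1)^{x+1}R}{z^{\nu+1}}\,dz
\]
are exact. Each has only one finite pole. The ends $0,1,\infty$ then have normals $\infty,0,0$ and types
\[
(\nu,\nu-1),\qquad (x,x+1),\qquad (m-\nu-x,\ k-x).
\]
By (iii) and Lemma \ref{local}(1), $\Lambda=\nu(k-x)+(\nu-1)x=\nu k-x$.

The form $dV$ is exact when the coefficient of $z^\nu$ in $(z-1)^{x+1}R$ vanishes. This is automatic if $r+x+1<\nu$, and equality is excluded by (ii). If $r+x+1>\nu$, then $r\geq1$ by (i). The condition is then a linear equation in the coefficients of $R$ in which both signs appear. So in all cases we can choose $R$ with all $r+1$ coefficients positive.

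The form $dW$ is exact when $Q$ lies in the hyperplane
\[
H=\{Q:\deg Q\leq s,\ (RQ)'(0)=0\},
\]
which contains $z^2$ and $z^3$. The form $dU$ is exact when $Q$ is a zero of the quadratic form
\[
B(Q)=(z^{\nu-3}RQ^2)^{(x)}(1).
\]
We need a zero of $B$ in $H$ at which $Q(0)$, $Q(1)$ and the coefficient of $z^s$ are all nonzero. None of these three linear forms vanishes identically on $H$. If there were no such zero, $B|_H$ would be a constant times a product of two of them, possibly equal.

Put $\varphi=z^{\nu+1}R$. Then $B(z^2)=\varphi^{(x)}(1)>0$, which leaves only a multiple of $Q(1)^2$. But the polar form of $B$ takes the value $x\varphi^{(x-1)}(1)>0$ on the pair $z^2$, $z^2(z-1)$. This excludes $Q(1)^2$ as well.
\end{proof}

\subsection{Individual examples}

\begin{lemma}\label{small}
The pair $(m,0)$ is realized for every $m\geq3$, and $(m,1)$ for every $m\geq4$.
\end{lemma}

\begin{proof}
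For $\Lambda=0$, take $g=z$ and $W=z^{m-1}$. For $\Lambda=1$ and $m\geq5$, take $g=(z-1)/z^2$ and $dW=(z-1)R\,dz$, where $\deg R=m-4$, $R(0)=1$ and $R'(0)=2$. There are two opposite ends, of types $(1,2)$ and $(m-1,1)$. For $(4,1)$, take
\[
g=\frac{z^3-3z+2}{z},\qquad dU=\frac{z^2\,dz}{(z^3-1)^2}.
\]
The residues vanish by the computation in Lemma \ref{four}, applied to $(g+\lambda)^2dU$ for all $\lambda$. There are four ends of multiplicity one, and only $1$ and $\infty$ are opposite.
\end{proof}

\begin{lemma}\label{doubles}
Each of $11,15,20,28,29,31,35,42,55,63,72,89,131$ is the degree of $S_F$ for a double curve $F$.
\end{lemma}

\begin{proof}
Lemma \ref{famB}(2) gives $15,20,28,35,42,63,72$, with
\[
(\mu,e)=(3,1),\ (4,3),\ (4,1),\ (5,3),\ (6,5),\ (7,5),\ (8,7).
\]

For the other values take $W=i(z+1/z)$ and $I(z)=-1/\overline z$. When $g\circ I=-1/\overline g$, it suffices to check that $dU$ is exact. For odd $\mu\geq3$, let $g=z^{\mu-1}(z-1)/(z+1)$. Then $dU=i(z+1)^2z^{-\mu-1}dz$ is exact, and $E=\{0\}$ with type $(\mu,\mu-1)$. By Lemma \ref{local}, $\Pi(0,\infty)$ is even and lies between $\mu-1$ and $\mu$. So $n=\mu^2+\mu-1$, which gives $11,29,55,89,131$.

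Finally, let $g=z^3(z-q)^2/(1+qz)^2$ with $q=5^{1/4}$. Then
\[
dU=i\,\frac{(z^2-1)(1+qz)^2}{z^5(z-q)^2}\,dz
\]
has poles only at $0$ and $q$. Its residue at $q$ vanishes because
\[
\frac{2q}{q^2-1}+\frac{2q}{q^2+1}=\frac5q.
\]
So $E=\{0,q\}$, with equal normals and types $(4,3)$ and $(1,2)$. Formula \eqref{double} gives $n=25+4+1+1=31$.
\end{proof}

\begin{lemma}\label{tablelemma}
Each integer $n$ in Table \ref{examples} is the degree of $S_F$ for a simple curve $F$.
\end{lemma}

\begin{proof}
In each row, direct expansion shows that $g^{-1}dW$, $dW$ and $g\,dW$ have poles only in $\{0,1,\infty\}$, and no residues. The types of the ends are as listed. The end at $0$, of type $(\nu,f)$, has normal $\infty$. The end at $\infty$, of type $(\mu,e)$, has normal $0$. If $x>0$, there is also an end at $1$, of type $(x,x+1)$, with normal $0$.

Put $a=\mu-e$ and $b=(\nu-f)_+$. In every row $a\nu\neq b\mu$, so Lemma \ref{local}(1) and \eqref{simple} give
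\[
n=(\mu+x)^2+\nu^2+2\max(a\nu,b\mu)+2bx.\qedhere
\]
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$g$&$z^2\,dW/dz$&$(\nu,f)$&$(\mu,e)$&$x$\\ \hline
33&$\frac1{z^2(1+z)}$&$1-z^2$&$(3,2)$&$(4,3)$&0\\
39&$\frac{(z-1)^2(1+z)}{z^2(2-2z+z^2)}$&$(1+z)(2-2z+z^2)$&$(3,2)$&$(3,1)$&1\\
41&$\frac{1+z+2z^2}{z^3}$&$(1-z)(1+z+2z^2)$&$(4,3)$&$(3,1)$&0\\
44&$\frac1{z^2(1+z^2)}$&$1+z^2$&$(3,2)$&$(5,4)$&0\\
46&$\frac1{z^2(1+z)}$&$1+z^3$&$(3,2)$&$(5,3)$&0\\
48&$\frac1{z^3(1+z)}$&$z^2(1+z)$&$(2,3)$&$(6,4)$&0\\
51&$\frac1{z^3(1+z)}$&$1-z^2$&$(4,3)$&$(5,4)$&0\\
53&$\frac{(z-1)^2}{z^4}$&$z^2-2$&$(5,4)$&$(3,2)$&1\\
54&$\frac{1+z^3}{z^4}$&$1+z^3$&$(5,4)$&$(3,1)$&0\\
61&$\frac{(z-1)^3(3+2z)}{z^3(15-10z+3z^2)}$&$(3+2z)(15-10z+3z^2)$&$(4,3)$&$(3,1)$&2\\
68&$\frac1{z^3(1+z)}$&$1+z^3$&$(4,3)$&$(6,4)$&0\\
78&$\frac{(z-1)^2}{z^3(1+z)}$&$(1+z)(13-13z+2z^2+z^3)$&$(4,3)$&$(5,2)$&1\\
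84&$\frac{1+z}{z^3}$&$1+z^5$&$(4,3)$&$(6,2)$&0\\
87&$\frac{(z-1)^4(2+z)}{z^4(10-5z+z^2)}$&$(2+z)(10-5z+z^2)$&$(5,4)$&$(3,1)$&3\\
102&$\frac{1+z^3}{z^6}$&$1+z^3$&$(7,6)$&$(5,3)$&0\\
108&$\frac1{z^4(1+z^2)}$&$z^2(1+z^2)$&$(3,4)$&$(9,6)$&0\\
116&$\frac{1+z^2}{z^7}$&$1+z^2$&$(8,7)$&$(6,5)$&0\\
152&$\frac{(z-1)^4}{z^5}$&$z^{-1}+25-6z^2+z^4$&$(7,5)$&$(4,1)$&3\\ \hline
\end{tabular}
\medskip
\caption{Weierstrass data for eighteen degrees.}\label{examples}
\end{table}

\subsection{Proof of Theorem \ref{exist}}
The plane has degree $1$. Lemma \ref{small} gives $9,14,16,23,25$, Lemma \ref{doubles} gives $11,15$, and $\sA(1,2)$ with $m=4$ gives $12$.

Every other $n\notin\mathcal G$ is even and at least $20$, or odd and at least $29$. Let $m$ be the least positive integer with $m^2\geq n$ and $m\equiv n\pmod2$. Then
\begin{equation}\label{window}
n=m^2-2\Lambda,\qquad m\geq6,\qquad 0\leq\Lambda\leq2m-3.
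\end{equation}
The cases $\Lambda\leq1$ are covered by Lemma \ref{small}.

Suppose that $\Lambda\geq26$, and write $\Lambda=5k-x$ with $k\geq6$ and $0\leq x\leq4$. By \eqref{window}, $m>2k$ and
\[
4(m-5-x)\geq10k-6x-14>5(k-x).
\]
Hence $(m,\Lambda)$ is realized by $\sA(5,k)$ if $x=0$ and by $\sC(5,k,x)$ if $x\geq1$, unless $m=2k+5-x$. In this exceptional case \eqref{window} forces $k+x\leq7$. So $(m,\Lambda)$ is $(16,29)$, $(17,30)$ or $(19,35)$. These are realized by $\sB(8,3)$, $\sA(6,5)$ and $\sA(7,5)$, respectively.

For $2\leq\Lambda\leq25$, Table \ref{cover} lists families with the given $\Lambda$. Their hypotheses cover every $m$ allowed by \eqref{window}, apart from those for which $n$ appears in the third column.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l||c|l|l|}
\hline
$\Lambda$&Families&Remaining $n$&$\Lambda$&Families&Remaining $n$\\ \hline
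2&$\sA(1,2)$&&14&$\sC(3,5,1)$&$53,72,116$\\
3&$\sA(1,3),\sA(3,1)$&&15&$\sA(3,5),\sA(5,3)$&$51$\\
4&$\sA(1,4),\sA(4,1)$&$28,41$&16&$\sC(4,5,4)$&$68,89$\\
5&$\sB(3,1)$&$39,54$&17&$\sB(5,3),\sC(4,5,3)$&$87$\\
6&$\sA(2,3),\sA(3,2)$&&18&$\sC(4,5,2)$&$108$\\
7&$\sB(3,2),\sB(4,1)$&$35$&19&$\sC(4,5,1)$&$131$\\
8&$\sA(2,4)$&$20,33,48,84$&20&$\sA(4,5),\sA(5,4)$&\\
9&$\sC(3,4,3)$&$18,31,46,63$&21&$\sB(5,4)$&$102$\\
10&$\sC(3,4,2)$&$29,44,61$&22&$\sC(4,6,2)$&$152$\\
11&$\sC(3,4,1)$&$27,42,78$&23&$\sC(4,6,1)$&$179$\\
12&$\sA(3,4),\sA(4,3)$&&24&$\sA(4,6),\sA(6,4)$&\\
13&$\sB(4,3),\sB(5,2)$&$55$&25&$\sC(5,6,5)$&\\ \hline
\end{tabular}
\medskip
\caption{The cases $2\leq\Lambda\leq25$.}\label{cover}
\end{table}

Among the remaining values, $18$ and $27$ lie in $\mathcal G$. The value $179=17^2-2\cdot55$ is given by $\sC(7,8,1)$ with $m=17$. All the others appear in Lemma \ref{doubles} or Lemma \ref{tablelemma}. This proves Theorem \ref{exist}, and with it Theorem 1. \qed

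\end{document}
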